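\documentclass{amsart}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\C{{\mathbf C}}
\def\F{{\mathbf F}}
\def\OO{{\mathcal O}}
\def\mm{{\mathfrak m}}
\def\Sn{{\mathbf S}_n}
\def\An{{\mathbf A}_n}
\def\Gal{\mathrm{Gal}}
\def\Alt{\mathrm{Alt}}
\def\End{\mathrm{End}}
\def\Aut{\mathrm{Aut}}
\def\Mat{\mathrm{Mat}}
\def\GL{\mathrm{GL}}
\def\I{\mathrm{Id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\title[Three-cycles, jacobians and endomorphisms]
{Three-cycles and endomorphisms of jacobians of cyclic covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The symbols $\Z,\Q,\C$ have their usual meaning. Throughout, $p$ is an odd prime, $\F_p$ is the field with $p$ elements, and $\zeta\in\C$ is a root of unity of order $p$.

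To a polynomial $f(x)\in\C[x]$ of degree $n\ge 5$ with distinct roots we attach the smooth projective curve $C$ with affine equation
$$y^p=f(x),$$
its jacobian $J$, and the ring $\End(J)$ of endomorphisms of $J$ over $\C$. The letter $\delta$ denotes both the automorphism $(x,y)\mapsto(x,\zeta y)$ of $C$ and the automorphism of $J$ obtained from it by pushing divisors forward.

This note gives a short proof of the following theorem of Zarhin.

\begin{thm}
\label{main}
Let $K\subset\C$ be a field, and let $f(x)\in K[x]$ be irreducible of degree $n\ge5$, with Galois group $\Sn$ or $\An$ over $K$. Then for every odd prime $p$
$$\End(J)=\Z[\delta]\cong\Z[\zeta].$$
\end{thm}

This contains both assertions of the main theorem of \cite{Crelle}: that $\Z[\delta]$ is a maximal commutative subring of $\End(J)$, and that it is the whole ring when $p$ is a Fermat prime. The restriction to Fermat primes was removed in \cite{Cambridge}.

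\begin{rems}
\begin{enumerate}
\item[(i)]
Let $\Lambda$ be the centralizer of $\delta$ in $\End(J)$. Zarhin's method, which we keep, is to view $R=\Lambda/(1-\delta)\Lambda$ as an algebra of operators on $V=\ker(1-\delta)$ that is normalized by $\An$. The proof in \cite{Crelle} rests on the claim that $V$ is {\sl very simple}, i.e., that the only such algebras are $\F_p$ and $\End(V)$. It splits into cases according to $n$ and $p$, and uses projective representations, the Schur multiplier of $\An$ and the list of subgroups of $\mathrm{PSL}_2(\F_p)$.

The claim fails when $n=5$ and $p\equiv\pm1\bmod 5$. Zarhin pointed this out and repaired the proof in \cite{Central}. That paper uses the fact that if $\Lambda\otimes\Q$ is central simple over $\Q[\delta]$, then its degree divides the multiplicities of the eigenvalues of $\delta$ on holomorphic differentials (see also \cite{Survey}). This divisibility does not suffice in general, since for $n=lp+1$ every multiplicity is divisible by $l$.

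\item[(ii)]
We treat all $n$ and $p$ at once, without very simplicity. Some eigenspace of $\delta$ on the tangent space of $J$ is nonzero and has dimension at most $\frac13\dim V$. Its reduction modulo $p$ is a small $R$-module, and this forces the simple submodules of $V$ over the {\sl centralizer} of $R$ to have dimension at least $3$. A $3$-cycle fixes a nonzero vector in each of them, and so preserves each of them. Hence there is only one, and $R$ consists of scalars.

\item[(iii)]
The simplification comes from this combination; its ingredients have earlier sources. Lemma \ref{simple} is classical and is attributed to Dickson. Lemma \ref{torsion} is due to Poonen and Schaefer \cite[Prop.~6.2]{PS}, \cite[Prop.~3.2]{Schaefer}. The basis of differentials in Lemma \ref{mult} is well known \cite{Koo}, and Lemma \ref{reduce} is Brauer's reduction of a representation. Step 1 in the proof of Theorem \ref{scalars} is Zarhin's form of Clifford's theorem \cite[Lemma~7.4]{Texel}. Step 2 is an instance of a familiar principle of group theory, that large fixed spaces obstruct tensor decompositions; see, e.g., \cite[\S2.7]{GL}. The passage from $\Lambda$ to $\End(J)$ follows the plan of \cite[Th.~2.3 and Th.~3.6]{Cambridge}, with the Skolem--Noether theorem in place of the Mumford--Tate group and one product of roots of unity in place of three cases.

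All these statements are proved below. We rely only on textbook facts about curves, abelian varieties and algebras.
\end{enumerate}
\end{rems}

\section{Alternating groups and permutation modules}
\label{perm}

Let $B$ be a set with $n\ge5$ elements, and let $G=\Alt(B)\cong\An$ be its group of even permutations. This group is doubly transitive and is generated by $3$-cycles. Being simple of order greater than $(n-1)!$, it acts trivially on every set with fewer than $n$ elements.

For a field $k$ of characteristic $p$, let $k^B$ be the permutation module with basis $(e_b)_{b\in B}$, and let $(k^B)^0$ be the submodule of vectors whose coordinates sum to zero. Call a vector {\sl constant} if all its coordinates are equal. We write $V_k$ for the quotient of $(k^B)^0$ by the constant vectors that it contains. Then $V_k=V_{\F_p}\otimes k$, and its dimension is
$$N=\begin{cases} n-1&\text{if } p\nmid n,\\ n-2&\text{if } p\mid n.\end{cases}$$
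Note that $3\le N<n$.

\begin{rem}
\label{codim}
If $s$ is a $3$-cycle, then $s-1$ has rank $2$ on $k^B$, hence rank at most $2$ on the subquotient $V_k$. So the vectors of $V_k$ fixed by $s$ form a subspace of codimension at most $2$.
\end{rem}

\begin{lem}
\label{simple}
Every proper $G$-submodule of $(k^B)^0$ consists of constant vectors. In particular, the $G$-module $V_k$ is simple.
\end{lem}

\begin{proof}
Suppose that a submodule $M$ contains a nonconstant vector $v$. Some $3$-cycle $s$ moves $v$, and then $w=sv-v\in M$ is nonzero and has at most three nonzero coordinates. As $n\ge5$, there are distinct $a,b,c\in B$ with $w_a\ne0$ and $w_b=w_c=0$. For the $3$-cycle $t=(a\,b\,c)$ we get
$$tw-w=w_a(e_b-e_a)\in M.$$
By double transitivity, $M$ contains all differences of basis vectors. These span $(k^B)^0$.
\end{proof}

\section{Cyclic covers, torsion points and differentials}
\label{covers}

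From now on $f$ and $K$ are as in Theorem \ref{main}, and $B$ is the set of roots of $f$. Put $\Gamma=\Aut(\C/K(\zeta))$. The image of $\Gamma$ in the permutation group of $B$ is the Galois group of $f$ over $K(\zeta)$. Since $K(\zeta)/K$ is abelian, this image contains the commutator subgroup of the Galois group of $f$ over $K$, which is $G=\Alt(B)$. The curve $C$, its jacobian and $\delta$ are defined over $K(\zeta)$. So $\Gamma$ acts on $J(\C)$ and commutes with $\delta$.

The degree $p$ cover $x:C\to{\mathbf P}^1$ is totally ramified at the points $P_b=(b,0)$ for $b\in B$, and also over $\infty$ if $p\nmid n$. It is unramified elsewhere. Thus there are $N+2$ branch points, and by the Riemann--Hurwitz formula $C$ has genus
$$g=(p-1)N/2>0.$$

Let $\Phi_p$ be the $p$th cyclotomic polynomial. The operator $\Phi_p(\delta)=1+\delta+\dots+\delta^{p-1}$ takes a divisor of degree zero on $C$ to the pullback of a divisor of degree zero on ${\mathbf P}^1$, which is principal. So $\Phi_p(\delta)=0$ on $J$. As $\End(J)$ is a nonzero free abelian group of finite rank \cite[\S19]{Mumford} and $\Phi_p$ is irreducible, we have $\Z[\delta]\cong\Z[\zeta]$.

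Put $\eta=1-\delta$. If a $\Z[\delta]$-module $L$ is free over $\Z$ of rank $(p-1)r$, then the characteristic polynomial of $\delta$ on $L$ is $\Phi_p^r$, and therefore
\begin{equation}
\label{index}
\#(L/\eta L)=\Phi_p(1)^r=p^r.
\end{equation}
Taking $L=H_1(J,\Z)$, we see that $\eta$ is an isogeny whose kernel $J[\eta]$ has $p^N$ elements.

\begin{lem}
\label{torsion}
The $\Gamma$-modules $J[\eta]$ and $V_{\F_p}$ are isomorphic.
\end{lem}

\begin{proof}
The points $P_b$ are fixed by $\delta$, and $p(P_a-P_b)$ is the divisor of $(x-a)/(x-b)$. So sending $e_a-e_b$ to the class of $P_a-P_b$ defines a $\Gamma$-equivariant homomorphism
$$(\F_p^B)^0\to J[\eta].$$
It is nonzero because $g>0$. By Lemma \ref{simple} its kernel consists of constant vectors, so its image has at least $\#V_{\F_p}=p^N$ elements. Since $\#J[\eta]=p^N$, the map is onto and its kernel is the full subspace of constant vectors in $(\F_p^B)^0$.
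\end{proof}

The algebra $\End(J)\otimes\Q$ acts on the tangent space $T$ of $J$ at the origin. For $1\le i\le p-1$ put
$$T_i=\{v\in T\mid \delta v=\zeta^{-i}v\},\qquad m_i=\lceil ni/p\rceil-1.$$
Thus $m_i$ is the number of integers $j\ge1$ with $pj<ni$.

\begin{lem}
\label{mult}
\begin{enumerate}
\item[(i)] $\dim_{\C}T_i=m_i$ for all $i$.
\item[(ii)] There is an $i$ with $1\le m_i\le N/3$.
\item[(iii)] If $h$ is prime to $p$ and $\delta^h$ is conjugate to $\delta$ in $\GL(T)$, then $h\equiv1\bmod p$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $1\le j\le m_i$ consider the differential
$$\omega_{ij}=\frac{x^{j-1}dx}{y^i}=\frac{x^j}{y^i}\cdot\frac{dx}{x}.$$
It is regular on the affine curve, since at $P_b$ the function $y$ has order $1$ and $dx$ has order $p-1$. It is regular over $\infty$, since there $dx/x$ has simple poles while $(x^j/y^i)^p=x^{pj}/f(x)^i$ vanishes. We have $\delta^*\omega_{ij}=\zeta^{-i}\omega_{ij}$, and for fixed $i$ the $\omega_{ij}$ are linearly independent. The formula for $m_i$ gives
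$$m_i+m_{p-i}=N.$$
So there are $g$ differentials $\omega_{ij}$, and they form a basis of $H^0(C,\Omega^1)$. The space $T$ is the dual of $H^0(C,\Omega^1)$, with $\delta$ acting as the transpose of $\delta^*$. This proves (i).

(ii) The integer $pm_1$ is the largest multiple of $p$ less than $n$, so $pm_1\le N$. As $p\ge3$, we get
\begin{equation}
\label{ends}
m_1\le N/3<N-m_1=m_{p-1}.
\end{equation}
If $m_1>0$, take $i=1$. If $m_1=0$, then $n\le p$, so the sequence $(m_i)$ rises from $0$ to $N$ in steps of at most $1$. It therefore takes the value $1\le N/3$.

(iii) The sequence $(m_i)$ is nondecreasing, and by \eqref{ends} it is not constant. Hence the primitive $p$th roots of unity whose multiplicity in the spectrum of $\delta$ is exactly $m_1$ (possibly zero) are $\zeta^{-1},\dots,\zeta^{-q}$, for some $q$ with $1\le q\le p-2$. The corresponding roots for $\delta^h$ are their $h$th powers. If $\delta$ and $\delta^h$ are conjugate, these two sets coincide. Comparing the products of their elements, we obtain
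$$(h-1)\,\frac{q(q+1)}{2}\equiv0\bmod p.$$
Neither $q$ nor $q+1$ is divisible by $p$, so $h\equiv1\bmod p$.
\end{proof}

\section{Representations of small dimension}
\label{reps}

All subalgebras, modules and ring homomorphisms are unital.

\begin{thm}
\label{scalars}
Let $k$ be an algebraically closed field of characteristic $p$, and let $R\subset\End_k(V_k)$ be a $k$-subalgebra such that $sRs^{-1}=R$ for all $s\in G$. If $R$ has a nonzero module of dimension less than $N/2$ over $k$, then $R=k\cdot\I$.
\end{thm}

\begin{proof}
Write $V=V_k$. By Lemma \ref{simple}, it is a simple $G$-module.

{\bf Step 1}. Let $U\subset V$ be a simple $R$-submodule. Since $G$ normalizes $R$, each translate $sU$ with $s\in G$ is a simple $R$-submodule. The sum of the translates is $G$-stable and so equals $V$. Thus $V$ is a semisimple $R$-module.

If $\phi$ is an isomorphism between two $R$-submodules, then $s\phi s^{-1}$ is an isomorphism between their translates by $s$. So $G$ permutes the isotypic components of $V$. There are at most $N<n$ components, hence each is $G$-stable, and so there is only one. We may therefore write $V=U\otimes_kW$, with $R$ acting on the first factor. Burnside's theorem says that an algebra acting irreducibly on a finite-dimensional space over an algebraically closed field induces all linear operators on it. Hence
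$$R=\End_k(U)\otimes\I.$$
Every nonzero module over this matrix algebra has dimension at least $\dim U$. The hypothesis now gives $\dim U<N/2$, that is, $\dim W\ge3$.

{\bf Step 2}. The centralizer of $R$ in $\End_k(V)$ is $S=\I\otimes\End_k(W)$, and it too is normalized by $G$. Choose a nonzero $u\in U$. Then $X=u\otimes W$ is a simple $S$-submodule of $V$ of dimension at least $3$.

Let $s$ be a $3$-cycle. By Remark \ref{codim}, it fixes a nonzero vector of $X$. The simple $S$-submodules $X$ and $sX$ share this vector, so $sX=X$. Since the $3$-cycles generate $G$, it follows that $X=V$. Thus $\dim U=1$ and $R=k\cdot\I$.
\end{proof}

\begin{rem}
The strict inequality is needed. For $n=5$ and $p\equiv\pm1\bmod5$, the $4$-dimensional module $V_k$ is a tensor product of two $2$-dimensional representations of $\mathrm{SL}_2(\F_5)$, so $G$ normalizes a copy of $\Mat_2(k)$ \cite[Remark~1.4]{Central}. The bound in Lemma \ref{mult}(ii) is the reason why this case needs no separate treatment here.
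\end{rem}

The small module required by Theorem \ref{scalars} will come from characteristic zero.

\begin{lem}
\label{reduce}
Let $\Lambda$ be a ring whose additive group is finitely generated, acting linearly on a complex vector space $Y$ of finite dimension $m\ge1$. Suppose that a central element $z\in\Lambda$ acts as a scalar $\xi$ with $\xi^p=1$. Then there are an algebraically closed field $k$ of characteristic $p$ and a ring homomorphism
$$\Lambda/(1-z)\Lambda\to\Mat_m(k).$$
\end{lem}

\begin{proof}
A valuation of a field extends to every larger field (Chevalley's theorem). Extend the $p$-adic valuation from $\Q$ to $\C$, and let $\OO\subset\C$ be the valuation ring and $\mm$ its maximal ideal. Let $k$ be an algebraic closure of $\OO/\mm$.

Take a basis $y_1,\dots,y_m$ of $Y$, and let $L$ be the $\OO$-span of $\Lambda y_1+\dots+\Lambda y_m$. It is $\Lambda$-stable. It is a finitely generated torsion-free module over a valuation ring, hence free. Its rank is $m$, because it spans $Y$ over the fraction field $\C$ of $\OO$. The action on $L\otimes_{\OO}k$ thus gives a homomorphism $\Lambda\to\Mat_m(k)$. The root of unity $\xi$ lies in $\OO$, and its image in $k$ is $1$, the only $p$th root of unity in characteristic $p$. So this homomorphism kills $1-z$.
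\end{proof}

\section{Endomorphism rings of jacobians}
\label{endos}

We keep the hypotheses of Theorem \ref{main} and the notation of Section \ref{covers}.

\begin{thm}
\label{centralizer}
The centralizer $\Lambda$ of $\delta$ in $\End(J)$ equals $\Z[\delta]$. Equivalently, $\Z[\delta]$ is a maximal commutative subring of $\End(J)$.
\end{thm}

\begin{proof}
The ring $\Lambda$ acts on $J[\eta]$, which we identify with $V_{\F_p}$ by Lemma \ref{torsion}. Let $R_0\subset\End_{\F_p}(V_{\F_p})$ be its image. If $u\in\Lambda$ kills $J[\eta]$, then $u$ factors through the isogeny $\eta$, say $u=v\eta$ with $v\in\End(J)$. Since $(v\delta-\delta v)\eta=u\delta-\delta u=0$ and $\eta$ is surjective, $v$ lies in $\Lambda$. Hence
$$R_0\cong\Lambda/\eta\Lambda.$$
For $\sigma\in\Gamma$ and $u\in\Lambda$, the conjugate endomorphism ${}^{\sigma}u$ acts on $J(\C)$ as $\sigma u\sigma^{-1}$, and again commutes with $\delta$. So $R_0$ is normalized by $\Gamma$, and hence by $G$.

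By Lemma \ref{mult}(i) and (ii), some eigenspace $T_i$ has dimension $m$ with $1\le m\le N/3$. It is $\Lambda$-stable, and $\delta$ acts on it as $\zeta^{-i}$. Lemma \ref{reduce} gives an algebraically closed field $k$ of characteristic $p$ and a homomorphism $R_0\to\Mat_m(k)$. Thus the algebra
$$R=R_0\otimes_{\F_p}k\subset\End_k(V_k)$$
is normalized by $G$ and has a nonzero module of dimension $m<N/2$. By Theorem \ref{scalars} it has dimension $1$. In other words, $\Lambda/\eta\Lambda$ has $p$ elements.

Now \eqref{index} shows that $\Lambda$ has rank $p-1$ over $\Z$. So $\Lambda$ is an order in the field $\Q[\delta]\cong\Q(\zeta)$. It contains the maximal order $\Z[\delta]$, and therefore equals it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $D=\End(J)\otimes\Q$ and $E=\Q[\delta]$. By Theorem \ref{centralizer}, the centralizer of $\delta$ in $D$ is $E$. So the center $F$ of $D$ is a subfield of $E$. The algebra $D$ is semisimple by Poincar\'e's reducibility theorem \cite[\S19]{Mumford}, and hence is central simple over $F$.

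The extension $E/F$ is Galois, since $E\cong\Q(\zeta)$. Let $\tau\in\Gal(E/F)$, and write $\tau(\delta)=\delta^h$ with $h$ prime to $p$. By the Skolem--Noether theorem, any two $F$-embeddings of a field into a finite-dimensional central simple $F$-algebra are conjugate by a unit of that algebra. So $\delta^h=u\delta u^{-1}$ for some unit $u$ of $D$. As $D$ acts on $T$, Lemma \ref{mult}(iii) gives $h\equiv1\bmod p$, that is, $\tau=1$.

Therefore $F=E$. This means that $\delta$ is central in $\End(J)$, and so
$$\End(J)=\Lambda=\Z[\delta]\cong\Z[\zeta].\qedhere$$
\end{proof}

\end{document}
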